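\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\can}{\mathrm{can}}

\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
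\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Prolongation of truncated Barsotti--Tate groups]
{Prolongation of truncated Barsotti--Tate groups over local fields and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $K$ of characteristic $p$ with $[K:K^p]\le p$, for instance a
local or global function field, every truncated Barsotti--Tate group of level
one is the $p$-torsion of a $p$-divisible group. The same holds over smooth
affine curves if the \'etale rank is constant. In higher level the existence
of such a $p$-divisible group is decided at an explicit finite level.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$, the kernel $H[p^n]$ of $p^n$ on a $p$-divisible group $H$ is a
truncated Barsotti--Tate group of level $n$, or $\BT_n$ group for short.
We say that a $\BT_n$ group \emph{prolongs} if it has this form, and that it
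\emph{extends to level $m$} if it is the $p^n$-torsion of a $\BT_m$ group.

By a theorem of Grothendieck \cite[Th.~4.4]{Illusie}, all $\BT_n$ groups over a
complete noetherian local ring with \emph{perfect} residue field prolong.
The same theorem shows that the truncation maps between the stacks of $\BT_n$
groups are smooth and surjective; see also \cite{Lau:Smoothness}.
Over an imperfect field this gives an extension to any given level only after a
separable extension of the field. To our knowledge it has remained open whether
the hypothesis of perfectness can be removed, even for $\BT_1$ groups over
$\FF_p(\!(t)\!)$ or $\FF_p(t)$. In this article we answer the question for all
fields with $[K:K^p]=p$. Fields of larger degree of imperfection are not treated.

\subsection*{Groups of level one.}
Our main result is the following.

\begin{Thm}
\label{Th:Intro-field}
If $K$ is a field of characteristic $p$ with $[K:K^p]\le p$, every $\BT_1$ group
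over $K$ is the $p$-torsion of a $p$-divisible group over $K$.
\end{Thm}

See Corollary~\ref{Co:level-one}, which also covers complete local rings with
residue field $K$. There is no condition on $p$, the height, or the dimension.
The theorem applies to $k(\!(t)\!)$ and to function fields of curves over $k$, for
every perfect field $k$.

In characteristic zero a $\BT_1$ group is a Galois representation over $\FF_p$,
and a prolongation is a lift to $\ZZ_p$. For local fields, lifts modulo $p^2$
exist by \cite{Boeckle}, and lifts with coefficients in a finite extension of
$\ZZ_p$ exist by \cite{Emerton-Gee}. For number fields the lifting theorems that
follow \cite{Ramakrishna} need hypotheses on the representation, and for general
fields there are counterexamples \cite{Merkurjev-Scavia}.
Theorem~\ref{Th:Intro-field} solves the corresponding problem for all local and
global fields of characteristic $p$, with no extension of coefficients.

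\subsection*{Affine curves.}
A $p$-divisible group over the function field of a curve need not extend to any
open set of the curve. The prolongations that we construct do extend.
Let $K^s$ be a separable closure of $K$.

\begin{Thm}
\label{Th:Intro-curve}
Let $U$ be a smooth connected affine curve over a perfect field of
characteristic $p$, with function field $K$. A $\BT_n$ group $G$ over $U$
prolongs over $U$ in each of the following cases.
\begin{enumerate}
\item $G(K^s)=0$.
\item The \'etale rank of $G$ is constant, and $G(K^s)$ is free over $\ZZ/p^n$.
\end{enumerate}
\end{Thm}

See Theorems~\ref{Th:approx} and~\ref{Th:free}. For $n=1$ the freeness in (2) is
automatic. The condition on the \'etale rank cannot be omitted; see
\S\ref{Se:line}.

\subsection*{Higher levels.}
Theorem~\ref{Th:Intro-field} fails for $\BT_2$ groups over local and global
fields; see \S\ref{Se:level-two}. What remains true is an approximation theorem
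in the spirit of \cite{Greenberg}, whose case $n=1$ is
Theorem~\ref{Th:Intro-field}.

\begin{Thm}
\label{Th:Intro-finite}
Let $[K:K^p]\le p$. A $\BT_n$ group over $K$ of \'etale rank $f$ prolongs if and
only if it extends to level $3^f(n-1)+1$.
\end{Thm}

See Theorem~\ref{Th:finite}. We do not claim that this bound is optimal.

\subsection*{The method.}
By \cite{BM} and \cite{Jong} we have to lift a Frobenius and a connection
simultaneously. The condition that links them is a Frobenius-semilinear equation
for the connection, familiar from \cite[\S7]{Faltings}. We solve it by successive
approximation. Its linearisation is an additive map $D$, which plays the role of
the last differential in the syntomic complex of the endomorphisms of $G$, in the
language of \cite{Drinfeld,Gardner-Madapusi}.

The central step is Proposition~\ref{Pr:coker}: \emph{a power of $p$ that
annihilates $G(K^s)$ also annihilates the cokernel of $D$.} Over local fields one
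can expect such a statement from a duality for syntomic cohomology; cf.\
\cite{Lazda}. Our proof uses no duality and no arithmetic of $K$. We divide by the
largest submodule contained in the image of $D$. Since all $1$-forms are closed,
the quotient is a unit root crystal, and a non-zero quotient produces separable
points of $G$. In level one these points can be removed beforehand, because
\'etale groups lift without obstruction in characteristic $p$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation}
\label{Se:Not}

Unless stated otherwise, $R$ is a ring of characteristic $p$ of one of the
following two kinds:
\begin{itemize}
\item a field with $[R:R^p]=p$;
\item the coordinate ring of a smooth connected affine curve over a perfect field.
\end{itemize}
Its field of fractions is $K$. Every separable algebraic extension of $K$ is a
ring of the first kind.

We choose a $p$-adically complete flat $\ZZ_p$-algebra $A$ with $A/pA=R$, and a
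Frobenius lift $\sigma$ of $A$. The map $\sigma$ is flat. We write $A_m=A/p^mA$.
The $p$-adically completed module of differentials $\Omega$ of $A$ is an
invertible $A$-module, and $\Omega_R=\Omega/p\Omega$. Let
\[
\zeta=p^{-1}d\sigma:\Omega\to\Omega.
\]
This map is $\sigma$-linear and induces the inverse Cartier operator
$\Omega_R\to\Omega_R/dR$. The latter is bijective because $\Omega_R$ has rank
one. Hence
\begin{equation}
\label{Eq:Cartier}
\Omega=\zeta(\Omega)+dA+p\Omega.
\end{equation}
For a separable algebraic extension $K'$ of $K$ the pair $(A,\sigma)$ extends
uniquely to a similar pair for $K'$. Base change to $K'$ refers to this extension.

Group schemes are commutative. The \'etale rank of a $\BT_m$ group $G$ at a
geometric point $x$ is the rank of the free $\ZZ/p^m$-module $G(x)$.

\section{Dieudonn\'e modules with connection}

\subsection{The Dieudonn\'e functor}
A Dieudonn\'e module will be a finite $A$-module $M$ with a topologically
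quasi-nilpotent connection $\nabla:M\to M\otimes\Omega$ and horizontal linear maps
$F:\sigma^*M\to M$ and $V:M\to\sigma^*M$ such that $FV=p$ and $VF=p$.
Integrability is automatic, and quasi-nilpotence depends only on $M/pM$.
Evaluation of the contravariant Dieudonn\'e crystal at $A$ assigns a Dieudonn\'e
module $M(G)$ to each $p$-divisible group and to each finite locally free
$p$-group scheme $G$ over $R$. We use the following known results.

\begin{Thm}
\label{Th:known}
\begin{enumerate}
\item \cite[Th.~4.1.1]{BM}
The functor $G\mapsto M(G)$ is fully faithful on finite locally free $p$-group
schemes over $R$.
\item \cite[Main Theorem~1]{Jong}
It is an anti-equivalence between $p$-divisible groups over $R$ and Dieudonn\'e
modules which are projective over $A$. This also holds for $R=\FF_p[[t]]$.
\end{enumerate}
\end{Thm}

We also recall some standard properties from \cite[\S3.3, \S4.3]{BBM}.
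If $G$ is a $\BT_m$ group, $M=M(G)$ is projective over $A_m$, and
$M(G[p^l])=M/p^lM$ for $l\le m$. The Hodge filtration is a direct summand
$\Fil\subseteq M/pM$, and modulo $p$ we have
\begin{equation}
\label{Eq:exact}
\Ker F=\Image V=\sigma^*\Fil,\qquad \Ker V=\Image F.
\end{equation}
The same holds for $p$-divisible groups, with $m=\infty$ and $A_\infty=A$.
The module of $\ZZ/p^m$ is $A_m$ with $\nabla=d$, $F=1$, and $V=p$.

\begin{Remark}
\label{Rk:unit}
Let $R$ be a separably closed field, and let $N$ be an $A$-module of finite length
with a connection and a horizontal isomorphism $F:\sigma^*N\to N$. Then
$N=\Lambda\otimes_{\ZZ_p}A$, where $\Lambda$ is the group of all $x\in N$ with
$F(1\otimes x)=x$; see \cite[A.1.2]{Fontaine}. These $x$ are horizontal. Indeed,
if $\nabla x$ is divisible by $p^j$, then $\nabla x=\nabla F(1\otimes x)$ is
divisible by $p^{j+1}$ because $d\sigma=p\zeta$.
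\end{Remark}

\subsection{The defect}
\label{Se:defect}
We use normal decompositions as in \cite{Zink}. Let $1\le m\le\infty$, let
$M=L\oplus T$ be a finite projective $A_m$-module, and let $E=\End(M)$. We define
endomorphisms of $\sigma^*M=\sigma^*L\oplus\sigma^*T$ by
\[
\mu=p\oplus 1,\qquad \mu'=1\oplus p.
\]
An isomorphism $\Psi:\sigma^*M\to M$ gives maps
\begin{equation}
\label{Eq:FV}
F=\Psi\mu,\qquad V=\mu'\Psi^{-1}
\end{equation}
with $FV=p$ and $VF=p$.

Let $\nu\mapsto\nu^\sigma$ be the additive map
$E\otimes\Omega\to\End(\sigma^*M)\otimes\Omega$ that sends $x\otimes\omega$ to
$\sigma^*x\otimes\zeta(\omega)$. The pullback of connections satisfies
$\sigma^*(\nabla+\nu)=\sigma^*\nabla+p\nu^\sigma$. Given a connection $\nabla$ on
$M$, we write $\nabla=\nabla_0+\nu$ where $\nabla_0$ preserves $L$ and $T$, and
we put
\[
\nabla^\sharp=\sigma^*\nabla_0+\mu\nu^\sigma\mu'.
\]
This connection on $\sigma^*M$ is independent of $\nabla_0$, and
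\begin{equation}
\label{Eq:sharp}
\nabla^\sharp\circ\mu=\mu\circ\sigma^*\nabla,\qquad
\mu'\circ\nabla^\sharp=\sigma^*\nabla\circ\mu'.
\end{equation}

\begin{Defn}
The defect of the pair $(\Psi,\nabla)$ is
\[
\delta(\Psi,\nabla)=\nabla-\Psi\circ\nabla^\sharp\circ\Psi^{-1}\in E\otimes\Omega.
\]
\end{Defn}

By \eqref{Eq:sharp} the defect $\delta$ satisfies
\begin{equation}
\label{Eq:delta}
\delta F=\nabla\circ F-F\circ\sigma^*\nabla,\qquad
V\delta=V\circ\nabla-\sigma^*\nabla\circ V.
\end{equation}
Thus $\delta=0$ implies that $F$ and $V$ are horizontal. For $m=\infty$ the
converse holds too. For finite $m$ we need the module
\[
\Fn=\{z\in\End(\sigma^*M)\mid z\mu=0,\ \mu'z=0\}
=p^{m-1}\Hom(\sigma^*L,\sigma^*T).
\]
The product of two elements of $\Fn$ is zero. Since $\Fn$ is the Frobenius
pullback of the $R$-module $\Hom(L,T)/p$, it has a canonical connection
$\nabla^{\can}$. By the Cartier isomorphism,
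\begin{equation}
\label{Eq:coker-can}
(\Fn\otimes\Omega)/\nabla^{\can}(\Fn)\cong\Hom(L,T)\otimes\Omega_R.
\end{equation}

\begin{Lemma}
\label{Le:ambiguity}
Assume that $m$ is finite.
\begin{enumerate}
\item If $F$ and $V$ are horizontal, then $\Psi^{-1}\delta\Psi\in\Fn\otimes\Omega$.
In particular $\delta$ is divisible by $p^{m-1}$.
\item The isomorphisms that give the same $F$ and $V$ as $\Psi$ are the
$\Psi(1+z)$ with $z\in\Fn$, and
\[
\delta(\Psi(1+z),\nabla)=\delta(\Psi,\nabla)+\Psi\,\nabla^{\can}(z)\,\Psi^{-1}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (1) follows from \eqref{Eq:delta}, and the first part of (2) follows
from \eqref{Eq:FV}. For $z\in\Fn$ both products of $z$ with $\mu\nu^\sigma\mu'$
vanish, so $[\nabla^\sharp,z]=[\sigma^*\nabla_0,z]=\nabla^{\can}(z)$. Since
$\Fn^2=0$ we get
$(1+z)\nabla^\sharp(1+z)^{-1}=\nabla^\sharp-\nabla^{\can}(z)$, which gives the
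formula.
\end{proof}

\begin{Prop}
\label{Pr:Psi}
Let $G$ be a $\BT_m$ group over $R$, and let $M(G)=L\oplus T$ where $L$ lifts
$\Fil$. There is an isomorphism $\Psi$ which satisfies \eqref{Eq:FV} and has
$\delta(\Psi,\nabla)=0$.
\end{Prop}

For $m=1$ this is a form of the relation between $p$-curvature and
Kodaira--Spencer map, called the Katz condition in \cite{Drinfeld}.

\begin{proof}
Let $M=M(G)$. By \eqref{Eq:exact} the component $M\to\sigma^*L$ of $V$ is
surjective, and the component $M\to\sigma^*T$ is divisible by $p$. So there are
$s:\sigma^*L\to M$ and $c:\sigma^*L\to\sigma^*T$ with $Vs=(1,pc)$. After
replacing $s$ by $s-Fc$ we have $Vs=(1,0)$, and thus $F=FVs=ps$ on $\sigma^*L$.
Let $\Psi$ be $s$ on $\sigma^*L$ and $F$ on $\sigma^*T$. This map is bijective by
\eqref{Eq:exact}, and \eqref{Eq:FV} holds.

By Lemma~\ref{Le:ambiguity} we can modify $\Psi$ so that its defect vanishes if
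and only if the class of $\Psi^{-1}\delta\Psi$ in \eqref{Eq:coker-can} is zero.
As \eqref{Eq:coker-can} is a projective $R$-module, this may be checked after
base change to a finite separable extension $K'$ of $K$. The truncation map from
the stack of $\BT_{m+1}$ groups to the stack of $\BT_m$ groups is smooth and
surjective \cite[Th.~4.4]{Illusie}. Hence we may assume that $G=G'[p^m]$ for a
$\BT_{m+1}$ group $G'$ over $K'$. Lift the decomposition to $M(G')$, and choose
$\Psi'$ for $M(G')$ as in the first paragraph. By Lemma~\ref{Le:ambiguity}~(1)
its defect is divisible by $p^m$. So the reduction of $\Psi'$ modulo $p^m$ has
defect zero, and the class vanishes.
\end{proof}

\section{The linearised equation}

In the situation of \S\ref{Se:defect} we define a $\sigma$-linear map
$\Phi:E\to E$ and a $\sigma$-linear endomorphism $\varphi$ of $E\otimes\Omega$ by
\[
\Phi(x)=F\circ\sigma^*x\circ V,\qquad
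\varphi(x\otimes\omega)=\Phi(x)\otimes\zeta(\omega).
\]
The connection induced on $E$ is again denoted by $\nabla$. Let
\[
D:E\oplus(E\otimes\Omega)\to E\otimes\Omega,\qquad
D(\varepsilon,\nu)=\nabla(\varepsilon)+\nu-\varphi(\nu).
\]
This map is only $\ZZ_p$-linear. It depends on $(M,\nabla,F,V)$ and not on $\Psi$.

\begin{Lemma}
\label{Le:linear}
Let $r\ge1$. If $\varepsilon\in E$, $\nu\in E\otimes\Omega$, and
$\delta=\delta(\Psi,\nabla)$ are divisible by $p^r$, then
\[
\delta((1+\varepsilon)\Psi,\nabla+\nu)\equiv\delta+D(\varepsilon,\nu)\pmod{p^{2r}}.
\]
\end{Lemma}

\begin{proof}
We have $(\nabla+\nu)^\sharp=\nabla^\sharp+\mu\nu^\sigma\mu'$ and thus
$\Psi(\nabla+\nu)^\sharp\Psi^{-1}=\nabla-\delta+\varphi(\nu)$. With
$g=1+\varepsilon$ the new defect is therefore
\[
\nu+\nabla(\varepsilon)g^{-1}+g(\delta-\varphi(\nu))g^{-1}.
\qedhere
\]
\end{proof}

For the rest of this section let $e\ge0$, let $G$ be a $\BT_{e+1}$ group over $R$,
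and let $M=M(G)$. Since $F$ and $V$ are horizontal, we have
\begin{equation}
\label{Eq:nabla-Phi}
\nabla(\Phi(x))=p\,\varphi(\nabla x)\qquad\text{for }x\in E.
\end{equation}

\begin{Prop}
\label{Pr:coker}
If $p^eG(K^s)=0$, the image of $D$ contains $p^eE\otimes\Omega$.
\end{Prop}

To prove this let $I$ be the image of $D$, and let
\[
S=\{x\in E\mid x\otimes\omega\in I\text{ for all }\omega\in\Omega\},
\qquad Q=E/S.
\]
Then $S$ is an $A$-submodule of $E$ with $S\otimes\Omega\subseteq I$. We have to
show that $p^eQ=0$.

\begin{Lemma}
\label{Le:S}
We have $\nabla S\subseteq S\otimes\Omega$ and $\Phi^{-1}(S)=S$. Thus $Q$ carries
a connection $\nabla$ and an injective $\sigma$-linear map $\Phi$, which satisfy
\eqref{Eq:nabla-Phi}.
\end{Lemma}

\begin{proof}
For $x\in S$ and $a\in A$ the element $a\nabla x=\nabla(ax)-x\otimes da$ lies in
$I$. Let $\theta\in\Hom(\Omega,A)$ and $\omega\in\Omega$. Since $\Omega$ is
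invertible, $\nabla_\theta(x)\otimes\omega=\theta(\omega)\nabla x\in I$. So
$\nabla_\theta(x)\in S$, which is the first assertion.

For all $x\in E$ and $\omega\in\Omega$ the definition of $D$ gives
\begin{equation}
\label{Eq:mod-I}
x\otimes\omega\equiv\Phi(x)\otimes\zeta(\omega)\pmod I.
\end{equation}
Hence $\Phi(x)\in S$ implies $x\in S$.

For the converse we prove $\Phi(p^jS)\subseteq S$ by descending induction on $j$.
This is clear for $j>e$. Assume that it holds for $j+1$, and let $x\in p^jS$ and
$\omega\in\Omega$. By \eqref{Eq:Cartier} we can write
$\omega=\zeta(\omega_1)+da+p\omega_2$. The element $\Phi(x)\otimes\zeta(\omega_1)$
lies in $I$ by \eqref{Eq:mod-I}, and $\Phi(x)\otimes p\omega_2$ lies in $I$ by
induction. Finally, \eqref{Eq:nabla-Phi} gives
\[
\Phi(x)\otimes da=\nabla(a\Phi(x))-a\,\varphi(p\nabla x).
\]
Here $p\nabla x\in p^{j+1}S\otimes\Omega$. By induction $\varphi(p\nabla x)$ lies
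in the $A$-module $S\otimes\Omega$, so both terms on the right lie in $I$. Thus
$\Phi(x)\in S$.
\end{proof}

Let $Q_K$ be the localisation of $Q$ at the prime ideal $pA$, which is its base
change to $K$. The maps $\nabla$ and $\Phi$ extend to $Q_K$.

\begin{Lemma}
\label{Le:unit}
The linearisation $\sigma^*Q_K\to Q_K$ of $\Phi$ is a horizontal isomorphism.
\end{Lemma}

\begin{proof}
It is horizontal by \eqref{Eq:nabla-Phi}. We first note that $\Phi$ is injective
on $Q_K$. Indeed, let $x\in Q$ and $a\in A\setminus pA$ with $a\Phi(x)=0$. For
$b=a^{p^e}$ we have $\sigma(b)\equiv a^{p^{e+1}}$ modulo $p^{e+1}$. So
$\Phi(bx)=0$, and $bx=0$.

Let $x_1,\ldots,x_r$ be a basis of the $K$-vector space $Q_K[p]$. The elements
$\Phi(x_i)$ are linearly independent over $K^p$ since $\Phi$ is injective, and
they are horizontal by \eqref{Eq:nabla-Phi}. It follows that they are linearly
independent over $K$. Otherwise, applying $\nabla$ to a shortest relation with one
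coefficient equal to $1$ would show that all its coefficients lie in
$\Ker(d)=K^p$.

Since $\sigma$ is flat we have $(\sigma^*Q_K)[p]=\sigma^*(Q_K[p])$. So the
linearisation is injective on the $p$-torsion, and hence injective. Its source and
target have the same finite length.
\end{proof}

\begin{Lemma}
\label{Le:point}
If $p^eQ_K\ne0$, then $G(K^s)$ contains an element of order $p^{e+1}$.
\end{Lemma}

\begin{proof}
We base change $M$, $E$, and the quotient $E\to Q$ to $K^s$, and keep the
notation. By Lemma~\ref{Le:unit} and Remark~\ref{Rk:unit} we have
$Q=\Lambda\otimes A$, where $\Lambda$ is a finite group of exponent $p^{e+1}$
whose elements are horizontal and fixed by $\Phi$. A surjection
$\Lambda\to\ZZ/p^{e+1}$ gives a surjective horizontal linear map
$\ell:E\to A_{e+1}$ with $\ell\circ\Phi=\sigma\circ\ell$.

Write $\ell(x)=\Tr(ux)$ with $u\in E$. Then $u$ is horizontal and $p^eu\ne0$. For
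all $x\in E$ we have
\[
\Tr(VuF\circ\sigma^*x)=\ell(\Phi(x))=\sigma(\ell(x))=\Tr(\sigma^*u\circ\sigma^*x),
\]
and therefore
\begin{equation}
\label{Eq:VuF}
VuF=\sigma^*u.
\end{equation}

Let $N=\Ker(u)$, a horizontal submodule of $M$. By \eqref{Eq:VuF} we have
$F^{-1}(N)\subseteq\sigma^*N$. On the other hand $F$ embeds $\sigma^*M/F^{-1}(N)$
into $M/N$, which has the same length as $\sigma^*M/\sigma^*N$. It follows that
$F^{-1}(N)=\sigma^*N$, and that $F$ induces an isomorphism $\sigma^*(M/N)\to M/N$.
Moreover $V(N)\subseteq F^{-1}(N)=\sigma^*N$. So $M/N$ is a quotient Dieudonn\'e
module with bijective $F$, and it is not annihilated by $p^e$.

By Remark~\ref{Rk:unit} there is a surjective homomorphism of Dieudonn\'e modules
$M/N\to M(\ZZ/p^{e+1})$. By Theorem~\ref{Th:known}~(1), its composition with
$M\to M/N$ comes from a homomorphism $\ZZ/p^{e+1}\to G$ over $K^s$. This
homomorphism is not annihilated by $p^e$.
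\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr:coker}]
By Lemma~\ref{Le:point} we have $p^eQ_K=0$, which finishes the proof if $R$ is a
field. In the case of a curve, $p^eQ$ is a finite torsion $R$-module with a
connection and an injective Frobenius-linear endomorphism $\Phi$. Let $P$ be its
primary component at a closed point, with local parameter $t$. Then $\nabla$ and
$\Phi$ preserve $P$.

If $t^jP=0$ with $j\ge2$, then $\Phi(t^{j-1}P)\subseteq t^{p(j-1)}P=0$, and so
$t^{j-1}P=0$. Thus $tP=0$. For $y\in P$ we get
$y\otimes dt=\nabla(ty)-t\nabla y=0$. Since $dt$ generates $\Omega_R$ at the given
point, $P=0$. Hence $p^eQ=0$.
\end{proof}

\section{Successive approximation}

\begin{Thm}
\label{Th:approx}
Let $G$ be a $\BT_m$ group over $R$ with $p^eG(K^s)=0$, where $m>2e\ge0$. Then
$G[p^{m-e}]$ prolongs over $R$. In particular, $G$ prolongs if $G(K^s)=0$.
\end{Thm}

\begin{proof}
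Choose a decomposition of $M(G)$ and an isomorphism of defect zero as in
Proposition~\ref{Pr:Psi}. We lift the two summands to finite projective
$A$-modules $L$ and $T$, and put $M=L\oplus T$. Since $M$ is projective, the
isomorphism and the connection lift to a pair $(\Psi_m,\nabla_m)$ on $M$. Its
defect is divisible by $p^m$.

For $j\ge m$ we construct pairs $(\Psi_j,\nabla_j)$ whose defect is divisible by
$p^j$, such that
\[
(\Psi_{j+1},\nabla_{j+1})\equiv(\Psi_j,\nabla_j)\pmod{p^{j-e}}.
\]
Assume that $(\Psi_j,\nabla_j)$ is given, with defect $p^j\eta$. Since
$m-e\ge e+1$, the map $D$ of this pair reduces modulo $p^{e+1}$ to the map $D$ of
the group $G[p^{e+1}]$. By Proposition~\ref{Pr:coker} there are $\varepsilon$ and
$\nu$ with
\[
D(\varepsilon,\nu)\equiv-p^e\eta\pmod{p^{e+1}}.
\]
Let
\[
\Psi_{j+1}=(1+p^{j-e}\varepsilon)\Psi_j,\qquad
\nabla_{j+1}=\nabla_j+p^{j-e}\nu.
\]
We have $2(j-e)\ge j+1$ because $j>2e$. So by Lemma~\ref{Le:linear} the new
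defect is divisible by $p^{j+1}$.

The pairs converge to a pair $(\Psi,\nabla)$ of defect zero. The associated maps
$F$ and $V$ are horizontal by \eqref{Eq:delta}. Modulo $p^{m-e}$ the collection
$(M,\nabla,F,V)$ is $M(G[p^{m-e}])$. In particular $\nabla$ is topologically
quasi-nilpotent. By Theorem~\ref{Th:known}~(2) we have $M=M(H)$ for a
$p$-divisible group $H$ over $R$, and Theorem~\ref{Th:known}~(1) gives
$H[p^{m-e}]\cong G[p^{m-e}]$.
\end{proof}

\section{Removing \'etale subgroups}

Let $G$ be a $\BT_n$ group over $R$ of constant \'etale rank; this is no condition
when $R$ is a field. There is an exact sequence
\[
0\to G^0\to G\to G^{\et}\to0
\]
of $\BT_n$ groups with $G^0$ infinitesimal and $G^{\et}$ \'etale, and similarly for
$p$-divisible groups; see \cite[Ch.~II, 4.8, 4.9]{Messing}.

The map $G(K^s)\to G^{\et}(K^s)$ is injective. So a Galois stable subgroup
$\Lambda\subseteq G(K^s)$ defines a finite \'etale subgroup scheme of $G^{\et}$
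over $R$, which we also call $\Lambda$. Since this scheme is normal and $G$ is
finite, the inclusion $\Lambda_K\to G_K$ extends to a homomorphism $\Lambda\to G$.
It is a closed immersion because $\Lambda\to G^{\et}$ is one. The map
$G\to G/\Lambda$ is finite \'etale and surjective, so
\begin{equation}
\label{Eq:points}
(G/\Lambda)(K^s)=G(K^s)/\Lambda.
\end{equation}
If $\Lambda$ is free over $\ZZ/p^n$, then $G/\Lambda$ is a $\BT_n$ group. Indeed,
this can be checked on the geometric fibres, where
$G/\Lambda=G^0\times G^{\et}/\Lambda$.

\begin{Lemma}
\label{Le:ascent}
Assume that $\Lambda$ is free over $\ZZ/p^n$. If $\bar G=G/\Lambda$ prolongs, then
$G$ prolongs.
\end{Lemma}

\begin{proof}
Let $\bar G=\bar H[p^n]$. The $p$-divisible group $\bar H$ has constant \'etale
rank, say $r$. Let $\pi$ be the \'etale fundamental group of $\Spec R$, and let
$\bar W$ be the Tate module of $\bar H^{\et}$. We claim that there is a surjection
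$W\to\bar W$ of representations of $\pi$ on finite free $\ZZ_p$-modules whose
reduction modulo $p^n$ is $G^{\et}\to\bar G^{\et}$.

Choose compatible bases. Let $P$ be the group of block triangular matrices that
preserve the kernel of $G^{\et}\to\bar G^{\et}$. The given representations define
a homomorphism from $\pi$ to the target of the surjection
\[
P(\ZZ_p)\to P(\ZZ/p^n)\times_{\GL_r(\ZZ/p^n)}\GL_r(\ZZ_p),
\]
and the claim is that it lifts. The kernel of this surjection is a pro-$p$ group.
The group $\pi$ has $p$-cohomological dimension $\le1$, because its $H^2$ embeds
into the \'etale $H^2$ of the affine $\FF_p$-scheme $\Spec R$, which vanishes for
$p$-torsion coefficients by Artin--Schreier theory. So the lift exists by
\cite[I, \S3.4, Prop.~16]{Serre}.

Let $H=\bar H\times_{\bar H^{\et}}(W\otimes\QQ_p/\ZZ_p)$. This is an extension of
$\bar H$ by an \'etale $p$-divisible group, hence a $p$-divisible group, and
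$H[p^n]=\bar G\times_{\bar G^{\et}}G^{\et}=G$.
\end{proof}

\begin{Thm}
\label{Th:free}
Let $G$ be a $\BT_n$ group over $R$ of constant \'etale rank such that $G(K^s)$ is
free over $\ZZ/p^n$. Then $G$ prolongs.
\end{Thm}

\begin{proof}
Let $\Lambda=G(K^s)$. By \eqref{Eq:points} and Theorem~\ref{Th:approx} the group
$G/\Lambda$ prolongs, and Lemma~\ref{Le:ascent} applies.
\end{proof}

\begin{Cor}
\label{Co:level-one}
Let $K$ be a field of characteristic $p$ with $[K:K^p]\le p$. Every $\BT_1$ group
over $K$ prolongs. More generally, this holds over every complete noetherian local
ring with residue field $K$.
\end{Cor}

\begin{proof}
The perfect case is \cite[Th.~4.4]{Illusie}. For imperfect $K$ the first assertion
is the case $n=1$ of Theorem~\ref{Th:free}. If $H$ is a $p$-divisible group over a
ring in which $p$ is nilpotent, every deformation of $H[p]$ to a nilpotent
thickening comes from a deformation of $H$, again by \cite[Th.~4.4]{Illusie}. We
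apply this to the quotients by the powers of the maximal ideal and pass to the
limit.
\end{proof}

When $G(K^s)$ is not free, we cut it at a gap in its elementary divisors.

\begin{Thm}
\label{Th:finite}
Let $G$ be a $\BT_m$ group over $R$ of constant \'etale rank $f$, and let $n\ge1$.
If $m\ge3^f(n-1)+1$, then $G[p^n]$ prolongs.
\end{Thm}

\begin{proof}
Write $G(K^s)\cong\bigoplus_{j=1}^f\ZZ/p^{e_j}$ with
$m\ge e_1\ge\ldots\ge e_f\ge0$, and put $e_{f+1}=0$.

Assume first that $e_i\le3e_{i+1}+n-1$ for $1\le i\le f$. Then
$2e_1\le(3^f-1)(n-1)$, and thus $m\ge2e_1+n$. So Theorem~\ref{Th:approx} with
$e=e_1$ gives the result.

Otherwise choose $i$ with $e_i\ge3e_{i+1}+n$. Let $e=e_{i+1}$ and $m'=e_i-e$, so
that $m'\ge2e+n$. The group
\[
\Lambda=(p^eG(K^s))[p^{m'}]
\]
is Galois stable. It is the $p^{m'}$-torsion of the first $i$ summands of
$G(K^s)$, so it is free over $\ZZ/p^{m'}$. Thus $\bar G=G[p^{m'}]/\Lambda$ is a
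$\BT_{m'}$ group, and $p^e\bar G(K^s)=0$ by \eqref{Eq:points}. By
Theorem~\ref{Th:approx} the group $\bar G[p^n]=G[p^n]/\Lambda[p^n]$ prolongs.
Hence $G[p^n]$ prolongs by Lemma~\ref{Le:ascent}.
\end{proof}

\begin{Remark}
A $\BT_n$ group prolongs if and only if its Cartier dual does. So the hypotheses
of Theorems~\ref{Th:approx}, \ref{Th:free}, and~\ref{Th:finite} may also be imposed
on the dual group.
\end{Remark}

\section{Two examples}

The following groups of height two show that neither hypothesis of
Theorem~\ref{Th:free} can be dropped.

\subsection{Level two}
\label{Se:level-two}
Let $\chi\in H^1(K,\ZZ/p)$ and $a\in H^1(K,\mu_p)$ be classes in flat cohomology
with $\chi\cup a\ne0$ in $\Br(K)$. Such classes exist over all local and global
fields of characteristic $p$. Let $C$ be the twist of $\mu_{p^2}$ by the character
$1+p\chi$, and let $c\in H^1(K,C)$ be the image of $a$ under $\mu_p\subset C$. It
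defines an extension $G$ of $\ZZ/p^2$ by $C$, which is a $\BT_2$ group.

Assume that $G$ extends to level $3$. Then $c$ lifts to $H^1(K,C')$ for some twist
$C'$ of $\mu_{p^3}$ with $C'[p^2]=C$. The pullback of the sequence
$0\to\mu_p\to C'\to C\to0$ along $\mu_p\subset C$ is
\[
0\to\mu_p\to C\to\mu_p\to0.
\]
So the boundary of $a$ for the last sequence is zero. But this boundary is
$\pm\chi\cup a$, because the boundary for the untwisted sequence vanishes by Kummer
theory. Hence $G$ does not extend to level $3$.

\subsection{The affine line}
\label{Se:line}
Let $R=\FF_p[t]$ and $\sigma(t)=t^p$. Let $M$ have the basis $e_1,e_2$, with
$T=Ae_1$ and $L=Ae_2$, and let
\[
\Psi=\begin{pmatrix}t^p&1\\1&0\end{pmatrix},\qquad\nabla=d.
\]
If $E_{12}$ is the elementary matrix that sends $e_2$ to $e_1$, the defect is
\[
d\Psi\cdot\Psi^{-1}=p\,t^{p-1}E_{12}\,dt.
\]
So $M/pM$ is a Dieudonn\'e module.

It comes from a $\BT_1$ group $G$ over $R$. Indeed, over $R[1/t]$ it is the direct
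sum of $\Image F$ and $\Fil$, which are the modules of an \'etale and a
multiplicative group of order $p$. Over $\FF_p[[t]]$ the map $\varphi$ is
$t$-adically contracting modulo $p$, so $D$ is surjective modulo $p$, and the
approximation in the proof of Theorem~\ref{Th:approx} gives a $p$-divisible group
whose $p$-torsion has the required module. The two $\BT_1$ groups are identified
over $\FF_p(\!(t)\!)$ by Theorem~\ref{Th:known}~(1), and they glue by
\cite{Beauville-Laszlo}.

Assume that $G=H[p]$. We identify $M(H)$ with $M$, compatibly with the given
identification modulo $p$. Then $H$ defines a pair $(\Psi_H,\nabla_H)$ of defect
zero. By Lemma~\ref{Le:ambiguity}~(2) this pair is congruent modulo $p$ to
$(\Psi(1+\sigma(y)E_{12}),d)$ for some $y\in A$. The latter pair has defect
\[
p\bigl(t^{p-1}E_{12}\,dt+\varphi(E_{12}\,dy)\bigr),
\]
and $\varphi(E_{12}\,dy)=D(yE_{12},-E_{12}\,dy)$. So Lemma~\ref{Le:linear} shows
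that $t^{p-1}E_{12}\,dt$ lies in the image of $D$ modulo $p$.

The $(1,2)$-entry of $\Phi(x)$ modulo $p$ is $-t^{2p}x_{12}^p$. Thus there are
$b\in R$ and $\omega\in\Omega_R$ with
\[
t^{p-1}dt=db+\omega+t^{2p}\zeta(\omega).
\]
Applying the Cartier operator $\mathcal C$ we get
$dt=\mathcal C(\omega)+t^2\omega$. This is impossible for $\omega=0$, and also for
$\omega\ne0$ because $\mathcal C$ does not increase degrees. Hence $G$ does not
prolong over the affine line, although it prolongs over the complement of the
origin by Theorem~\ref{Th:free}.

\end{document}
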